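\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[left=2.0cm,right=2.0cm,top=2.5cm,bottom=3.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SAW}{\mathsf{SAW}}
\newcommand{\Pn}{\PP_{\SAW_n}}
\newcommand{\En}{\EE_{\SAW_n}}
\newcommand{\Exch}{\operatorname{Exch}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Lower bounds on the displacement of self-avoiding walk]{Lower bounds on the displacement of self-avoiding walk on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

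\begin{abstract}
We improve the lower bound on the displacement exponent $\nu$ of self-avoiding walk on $\mathbb{Z}^d$ for $d=3,4$. Namely, we show that the root mean square distance between the ends of an $n$-step walk is at least $cn^{(2d+2)/(d(2d+3))}$ for infinitely many $n$. Thus $\nu\geq 8/27$ for $d=3$ and $\nu\geq 5/22$ for $d=4$, if the exponent exists. The previous bounds, due to Madras, were $2/9$ and $1/6$. The conjectured inequality $\nu\geq 1/d$ remains open. Along the way, we prove that the endpoint of a self-avoiding walk of random length is delocalised at a polynomial rate, uniformly in space. Our approach is to slide two independent walks into contact and exchange their tails, at a point which can be recovered from the outcome.
\end{abstract}

\maketitle

\section{Introduction}

A path in a graph is \emph{self-avoiding} if it never returns to a vertex. The uniform measure on such paths is the standard model of a linear polymer in a good solvent \cite{Flory53}, and accounts of its mathematical theory are given in \cite{BDGS,MS}. This article concerns lower bounds on the \emph{displacement} of the walk on $\Z^d$, that is, on the distance between its two ends. We obtain them from a surgery whose location can be read off from the geometry of its output. This principle also appears in the stickbreak argument of Arik\"ok, Panagiotis, Pischke and Powell \cite{APPT}, who use it to bound the displacement from above.

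\subsection{Background: The displacement of self-avoiding walk}

Let $\SAW_n$ be the set of $n$-step self-avoiding walks on $\Z^d$ from the origin, and write $\Pn$ and $\En$ for the uniform law on this set and its expectation. All norms on $\mathbb R^d$ being equivalent, we let $\norm{\cdot}$ be the supremum norm. It is predicted that
\begin{equation}\label{eq:nu}
\En\left[\norm{\gamma_n}^2\right]=n^{2\nu+o(1)},
\end{equation}
with $\nu=3/4$ for $d=2$, $\nu\approx0.588$ for $d=3$ and $\nu=1/2$ for $d\geq4$. Hara and Slade \cite{HS} proved this for $d\geq5$. For $d=3,4$ the known bounds are far from the prediction. From above, Duminil-Copin and Hammond \cite{DCH} showed that the displacement is $o(n)$, and their theorem was made quantitative in \cite{APPT}.

From below, one would at least expect the walk to travel as far as simple random walk \cite[Question 3]{DCH}. A weaker statement is also open. Since the walk occupies $n+1$ vertices, its diameter is at least $cn^{1/d}$, but it is not known that its \emph{ends} are that far apart, i.e.\ that $\nu\geq1/d$; see the discussion of the mean-square displacement in \cite[Section 1]{BDGS}. The difficulty is to exclude that a typical walk returns close to its starting point. Duminil-Copin, Glazman, Hammond and Manolescu \cite{DGHM} proved that $\sup_x\Pn(\gamma_n=x)$ tends to $0$, without a rate, and obtained a polynomial rate when $x$ is fixed. The best lower bound on the displacement for $d=3,4$ is the following one (see also \cite[Theorem 2.3]{Slade}).

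\begin{theorem}[Madras \cite{Madras14}]\label{thm:madras}
For every $d\geq2$ there exists $c>0$ such that, for every $n\geq1$,
\[
\En\left[\norm{\gamma_n}^2\right]\geq cn^{4/(3d)}.
\]
\end{theorem}

\subsection{Main results}

Throughout the paper we fix $d\geq3$, and all constants depend only on $d$ unless stated otherwise. Theorem \ref{thm:madras} gives $\nu\geq2/(3d)$. Our main result replaces this exponent by
\[
\nu_d:=\frac{2d+2}{d(2d+3)}=\frac1d\left(1-\frac1{2d+3}\right).
\]

\begin{theorem}[Main result]\label{thm:main}
There exists $c>0$ such that, for infinitely many $n$,
\[
\En\left[\norm{\gamma_n}^2\right]\geq cn^{2\nu_d}.
\]
In particular, if \eqref{eq:nu} holds for some $\nu$, then $\nu\geq\nu_d$.
\end{theorem}

A slightly smaller exponent is attained on every scale, if we take a maximum over the length.

\begin{theorem}\label{thm:everyN}
There exists $c>0$ such that, for every $N\geq1$,
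\[
\max_{n\leq N}\En\left[\norm{\gamma_n}^2\right]\geq cN^{\frac{2(d+3)}{d(d+4)}}.
\]
\end{theorem}

We derive Theorem \ref{thm:main} from a delocalisation estimate for walks of random length. Let $\mu_c$ be the connective constant. For $0<z<1/\mu_c$, let $\PP_z$ be the law on finite self-avoiding walks from the origin that gives $\gamma$ a weight proportional to $z^{|\gamma|}$, where $|\gamma|$ is its length. We write $X=X(\gamma)$ for the endpoint of $\gamma$.

\begin{theorem}\label{thm:deloc}
Let $z\in[1/(2d),1/\mu_c)$, $x\in\Z^d$ and $m\geq8^d$. For every integer $r$ with $0\leq r\leq m^{1/d}/24$,
\[
\PP_z\big(\norm{X-x}\leq r,\ |\gamma|\geq m\big)\leq C_0\,\frac{(2r+1)^{d-1/2}}{m^{(d-1)/d}}\;\PP_z\left(\norm{X-x}\geq\frac{m^{1/d}}{8}\right),
\]
where $C_0=2^{d+2}d^2$.
\end{theorem}

For $r=0$ this gives $\sup_x\PP_z(X=x,|\gamma|\geq m)\leq C_0m^{-(d-1)/d}$, a polynomial counterpart for random lengths of the uniform delocalisation theorem of \cite{DGHM}. Theorem \ref{thm:deloc} also shows that the ends are polynomially far apart with probability close to $1$, which does not follow from a lower bound on a moment.

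\begin{corollary}\label{cor:whp}
For every $0<\kappa<\frac{2d-2}{d(2d-1)}$ there exists $\delta=\delta(\kappa,d)>0$ such that, for infinitely many $n$,
\[
\Pn\big(\norm{\gamma_n}\leq n^{\kappa}\big)\leq n^{-\delta}.
\]
\end{corollary}

The exponents for the displacement compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
 & Theorem \ref{thm:madras} & Corollary \ref{cor:whp} & Theorem \ref{thm:everyN} & Theorem \ref{thm:main} & $1/d$\\ \hline
$d=3$ & $2/9\approx0.222$ & $4/15\approx0.267$ & $2/7\approx0.286$ & $8/27\approx0.296$ & $0.333$\\
$d=4$ & $1/6\approx0.167$ & $3/14\approx0.214$ & $7/32\approx0.219$ & $5/22\approx0.227$ & $0.250$
\end{tabular}
\end{center}

Our results fall short of the conjecture in two respects. First, Theorem \ref{thm:main} closes two thirds of the gap between $2/(3d)$ and $1/d$ for $d=3$, and slightly more for $d=4$, but it does not reach $1/d$. Second, unlike Theorem \ref{thm:madras}, our bounds are not proved for each individual $n$, because our surgery moves length from one walk to another.

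\subsection{Overview of the proof}

Suppose that most walks of length about $n$ end within distance $r$ of the origin, where $r$ is much smaller than $R:=n^{1/d}$. Madras reflects such a walk after an extreme point. The result ends at distance of order at least $R$ and has $O(r)$ pre-images, so distant endpoints have probability at least $c/r$. Each walk has essentially one image under this operation. We look instead for an operation with many images and few pre-images.

An operation of this kind appears in \cite[Section 5.2]{APPT}. There, following \cite{DCH}, a bridge is cut at two diamond points and the section between them is rotated. The new observation of \cite{APPT} is that the first point is determined by the shape of the outcome once the second is known. The choice of that point therefore counts towards the images but not towards the pre-images. A walk with nearby ends need not have any diamond points; we create the places for our surgery by using a second walk.

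In the first part of the proof (Section \ref{sec:exchange}), we take two walks and slide one towards the other along a lattice line until they are adjacent. There are at least of order $R^{d-1}$ lines for which this happens. We then exchange their tails across the edge where they touch. This gives two self-avoiding walks, each running from near the start of one input to near the start of the other. When the outputs are put in the correct relative position they share exactly one edge, and so the two cutting times are determined. Moreover, that position is known up to an error $r$ from the endpoint of either output. Hence there are $O(r^d)$ pre-images, however long the walks are.

In the second part (Section \ref{sec:deloc}), we sort the translations into boxes of side of order $r$. A box contains $O(r^{d-1})$ contact positions of a given pair, against $O(r^d)$ pre-images. This loss of a factor $r$ is shared between the two outputs, because under $\PP_z\otimes\PP_z$ we may take a square root separately for each box. The probability of a distant endpoint is then at least
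\[
c\,(R/r)^{d-1}\,r^{-1/2},
\]
in place of $c/r$. The bounds on the mean-square displacement follow in Section \ref{sec:msd}.

Several ingredients have a history. Sliding two objects into contact, and counting the positions by the Loomis--Whitney inequality, is Madras's method for joining polygons and lattice animals \cite{Madras95}, developed further by Hammond \cite{Hammond18}. Exchanging the tails of two paths goes back at least to Karlin and McGregor \cite{KM}, and exchanges between neighbouring chains are used in polymer simulations \cite{KMT}. Pairs of walks with fixed total length, which we use for Theorem \ref{thm:everyN}, appear in the join-and-cut algorithm \cite{CPS}. Our contribution is to use the endpoints to control the pre-images of such an exchange, and to deduce bounds on the displacement.

\section{Preliminaries}

This section fixes notation and identifies values of $z$ at which the length of the walk is comparable to its mean.

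\subsection{Notation and definition of the model}

We write $e_1,\dots,e_d$ for the standard basis of $\Z^d$. For an integer $r\geq0$ we set $\Lambda_r:=\{u\in\Z^d:\norm u\leq r\}$. The map $\pi_i:\Z^d\to\Z^{d-1}$ deletes the $i$th coordinate.

A \emph{self-avoiding walk} of length $|\gamma|=n\geq0$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ of distinct vertices with $\gamma_{j+1}-\gamma_j\in\{\pm e_1,\dots,\pm e_d\}$ for all $j<n$. We use the same letter for a walk and for its set of vertices, and $\gamma+v$ denotes its translate by $v$. Let $\SAW:=\bigcup_{n\geq0}\SAW_n$, $c_n:=|\SAW_n|$ and $X(\gamma):=\gamma_{|\gamma|}$.

Since $c_{n+k}\leq c_nc_k$, the limit $\mu_c:=\lim_nc_n^{1/n}$ exists, and
\begin{equation}\label{eq:cn}
c_n\geq\mu_c^n\quad\text{for every }n\geq0;
\end{equation}
see \cite[Section 1.2]{MS}. We also have $c_{n+1}\leq2d\,c_n$ and $\mu_c\leq2d-1$, so the interval $[1/(2d),1/\mu_c)$ is non-empty.

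For $0<z<1/\mu_c$ and $U\subset\Z^d$, define
\[
G_z(U):=\sum_{\gamma\in\SAW:\,X(\gamma)\in U}z^{|\gamma|},\qquad\chi(z):=G_z(\Z^d)<\infty .
\]
Thus $\PP_z(\gamma)=z^{|\gamma|}/\chi(z)$, and $\PP_z$ conditioned on $|\gamma|=n$ is $\Pn$. We write $\EE_z$ for the expectation under $\PP_z$.

We will use the following classical inequality.

\begin{proposition}[Loomis and Whitney \cite{LW}]\label{prop:LW}
Every finite set $A\subset\Z^d$ satisfies $|A|^{d-1}\leq\prod_{i=1}^d|\pi_i(A)|$.
\end{proposition}

For $m\geq1$, call a walk $\gamma$ \emph{$(i,m)$-wide} if $|\pi_i(\gamma)|\geq m^{(d-1)/d}$. By Proposition \ref{prop:LW}, every self-avoiding walk of length at least $m$ is $(i,m)$-wide for some $i\in\{1,\dots,d\}$.

\subsection{Walks of random length}

Let $L(z):=\EE_z[|\gamma|]$.

\begin{lemma}\label{lem:goodz}
There exists a sequence $z_k\uparrow1/\mu_c$ such that $L(z_k)\to\infty$ and, for every $k$,
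\[
\PP_{z_k}\big(|\gamma|\geq L(z_k)/2\big)\geq\frac1{12}.
\]
\end{lemma}

\begin{proof}
For $t>0$ put $z=e^{-t}/\mu_c$, $f(t):=\log\chi(z)$ and $\ell(t):=L(z)$. Differentiating the power series gives
\[
f'(t)=-\ell(t),\qquad\ell'(t)=-\Var_z(|\gamma|).
\]
By \eqref{eq:cn} we have $\chi(z)\geq(1-e^{-t})^{-1}\geq1/t$, that is,
\begin{equation}\label{eq:f}
f(t)\geq\log(1/t).
\end{equation}
Hence $\ell$ is unbounded near $0$. As it is non-increasing, $\ell(t)\to\infty$ when $t\downarrow0$.

Suppose that $\Var_z(|\gamma|)>2\ell(t)^2$ for all $t$ in some interval $(0,t_0]$. Then $(1/\ell)'>2$ on this interval, so $\ell(t)\leq1/(2t)$ there. Integrating, we get $f(t)\leq f(t_0)+\frac12\log(t_0/t)$, which contradicts \eqref{eq:f} for small $t$. There is therefore a sequence $z_k\uparrow1/\mu_c$ with $\EE_{z_k}[|\gamma|^2]\leq3L(z_k)^2$. The Paley--Zygmund inequality gives
\[
\PP_{z_k}\big(|\gamma|\geq L(z_k)/2\big)\geq\frac{L(z_k)^2}{4\,\EE_{z_k}[|\gamma|^2]}\geq\frac1{12}.\qedhere
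\]
\end{proof}

\section{Exchanging the tails of two walks}\label{sec:exchange}

Here we construct the surgery. Section \ref{sec:contacts} counts the positions in which it can be performed, and Section \ref{sec:preimages} shows how to undo it. Both are deterministic, and we fix a direction $i\in\{1,\dots,d\}$ for the whole section.

\subsection{Contact positions}\label{sec:contacts}

For $\gamma,\gamma'\in\SAW$, let
\[
D(\gamma,\gamma'):=\{\gamma_s-\gamma'_t:0\leq s\leq|\gamma|,\ 0\leq t\leq|\gamma'|\}.
\]
The walks $\gamma$ and $\gamma'+v$ have a common vertex exactly when $v\in D(\gamma,\gamma')$. On each line parallel to $e_i$ that meets $D(\gamma,\gamma')$, take the point $u$ of $D(\gamma,\gamma')$ with the largest $i$th coordinate, and call $v=u+e_i$ a \emph{contact position}. Let $T_i(\gamma,\gamma')$ be the set of contact positions.

\begin{lemma}\label{lem:contacts}
Let $\gamma,\gamma'\in\SAW$.
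\begin{enumerate}
\item If $v\in T_i(\gamma,\gamma')$, then $\gamma$ and $\gamma'+v$ are disjoint, and there exist $s,t$ with $\gamma'_t+v=\gamma_s+e_i$.
\item Every translate of $\Lambda_r$ contains at most $(2r+1)^{d-1}$ points of $T_i(\gamma,\gamma')$.
\item If $m\geq8^d$ and $\gamma$ is $(i,m)$-wide, then at least $\frac12m^{(d-1)/d}$ points $v\in T_i(\gamma,\gamma')$ satisfy $\norm v>m^{1/d}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item restates that $v\notin D(\gamma,\gamma')$ and $v-e_i\in D(\gamma,\gamma')$. The second holds because $\pi_i$ is injective on $T_i(\gamma,\gamma')$.

For the third, $\gamma'_0=0$ implies $\gamma\subset D(\gamma,\gamma')$. Hence
\[
|T_i(\gamma,\gamma')|=|\pi_i(D(\gamma,\gamma'))|\geq|\pi_i(\gamma)|\geq m^{(d-1)/d}.
\]
By the second item and $m^{1/d}\geq8$, the number of contact positions of norm at most $m^{1/d}/4$ is at most
\[
\left(\tfrac12m^{1/d}+1\right)^{d-1}\leq\left(\tfrac58\right)^{d-1}m^{(d-1)/d}\leq\tfrac12m^{(d-1)/d},
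\]
where the last step uses $d\geq3$.
\end{proof}

\subsection{The exchange and its pre-images}\label{sec:preimages}

Let $\gamma,\gamma'\in\SAW$ have lengths $n,n'$, and let $v\in T_i(\gamma,\gamma')$. Let $(s,t)$ be the lexicographically smallest pair with $\gamma'_t+v=\gamma_s+e_i$. We define $\Exch_i(\gamma,\gamma',v):=(\alpha,\beta)$ by
\begin{align*}
\alpha&:=(\gamma_0,\dots,\gamma_s,\ \gamma'_t+v,\dots,\gamma'_{n'}+v),\\
\beta+v&:=(\gamma'_0+v,\dots,\gamma'_t+v,\ \gamma_s,\dots,\gamma_n).
\end{align*}
See Figure \ref{fig:exchange}. The walks $\alpha$ and $\beta+v$ use the same connecting edge. This causes no difficulty, since they will be counted as two separate walks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.62cm,y=0.62cm,line cap=round,line join=round]
\draw[thick] plot coordinates {(1,1) (1,0) (3,0) (3,1) (4,1) (4,2) (3,2) (3,3) (2,3) (2,4) (0,4) (0,2) (1,2)};
\draw[thick,gray] plot coordinates {(8,3) (8,4) (6,4) (6,3) (5,3) (5,2) (6,2) (6,0) (9,0) (9,2) (8,2)};
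\draw[red,dotted,very thick] (4,2)--(5,2);
\foreach \p in {(1,1),(8,3)}{\fill \p circle (2.3pt);}
\foreach \p in {(1,2),(8,2)}{\draw[fill=white] \p circle (2.3pt);}
\node at (2,-0.7) {$\gamma$};
\node at (7.5,-0.7) {$\gamma'+v$};
\draw[->] (10,2)--(11.5,2);
\begin{scope}[shift={(12.5,0)}]
\draw[thick] plot coordinates {(1,1) (1,0) (3,0) (3,1) (4,1) (4,2) (6,2) (6,0) (9,0) (9,2) (8,2)};
\draw[thick,blue] plot coordinates {(8,3) (8,4) (6,4) (6,3) (5,3) (5,2) (3,2) (3,3) (2,3) (2,4) (0,4) (0,2) (1,2)};
\draw[red,very thick] (4,2)--(5,2);
\foreach \p in {(1,1),(8,3)}{\fill \p circle (2.3pt);}
\foreach \p in {(1,2),(8,2)}{\draw[fill=white] \p circle (2.3pt);}
\node at (4.5,0.2) {$\alpha$};
\node[blue] at (4,4) {$\beta+v$};
\end{scope}
\end{tikzpicture}
\caption{The exchange, drawn in a plane. Filled dots are starting points and hollow dots are endpoints. Two walks with nearby ends become two walks with distant ends, which share only the red edge.}
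\label{fig:exchange}
\end{figure}

\begin{lemma}\label{lem:exchange}
Let $(\alpha,\beta)=\Exch_i(\gamma,\gamma',v)$. Then $\alpha,\beta\in\SAW$, and
\begin{equation}\label{eq:exchange}
|\alpha|+|\beta|=|\gamma|+|\gamma'|+2,\qquad X(\alpha)=X(\gamma')+v,\qquad X(\beta)=X(\gamma)-v.
\end{equation}
Moreover, the pair $(\gamma,\gamma')$ is determined by $(\alpha,\beta,v)$.
\end{lemma}

\begin{proof}
Each of $\alpha$ and $\beta+v$ consists of a subwalk of $\gamma$ and a subwalk of $\gamma'+v$, joined by an edge. As $\gamma$ and $\gamma'+v$ are disjoint, both are self-avoiding. The walks $\alpha$ and $\beta$ start at the origin and have lengths $s+1+n'-t$ and $t+1+n-s$. Reading off their last vertices gives the rest of \eqref{eq:exchange}.

The subwalks $(\gamma_0,\dots,\gamma_s)$ and $(\gamma_s,\dots,\gamma_n)$ meet only at $\gamma_s$, and the two subwalks of $\gamma'+v$ meet only at $\gamma'_t+v$. Using again that $\gamma$ and $\gamma'+v$ are disjoint, we obtain
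\[
\alpha\cap(\beta+v)=\{\gamma_s,\ \gamma'_t+v\}.
\]
So, given $(\alpha,\beta,v)$, let $a$ and $b$ be the two common vertices of $\alpha$ and $\beta+v$, in the order in which $\alpha$ visits them. Then $\gamma$ follows $\alpha$ up to $a$ and $\beta+v$ from $a$ onwards. Likewise, $\gamma'+v$ follows $\beta+v$ up to $b$ and $\alpha$ from $b$ onwards.
\end{proof}

\section{Proof of Theorem \ref{thm:deloc}}\label{sec:deloc}

The proof estimates the weight of the contact positions in a given box in two ways. One bound involves the inputs of the exchange and the other its outputs. Their geometric mean is linear in the law of the endpoint of an output, and can therefore be summed over all boxes.

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
Fix $z,x,m,r$ as in the statement, and a direction $i$. Let $A_i$ be the set of $(i,m)$-wide walks $\gamma\in\SAW$ with $X(\gamma)\in x+\Lambda_r$, and let
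\[
W_i:=\sum_{\gamma\in A_i}z^{|\gamma|}\leq\chi(z)<\infty .
\]
The boxes $y+\Lambda_r$ with $y\in(2r+1)\Z^d$ partition $\Z^d$. For such $y$, define
\[
S(y):=\sum_{\gamma,\gamma'\in A_i}z^{|\gamma|+|\gamma'|}\,\big|T_i(\gamma,\gamma')\cap(y+\Lambda_r)\big|,\qquad g(y):=G_z(x+y+\Lambda_{2r}).
\]

We first bound $S(y)$ from above. By Lemma \ref{lem:contacts}(2),
\begin{equation}\label{eq:S1}
S(y)\leq(2r+1)^{d-1}W_i^2.
\end{equation}
Now let $\gamma,\gamma'\in A_i$, $v\in T_i(\gamma,\gamma')\cap(y+\Lambda_r)$ and $(\alpha,\beta)=\Exch_i(\gamma,\gamma',v)$. By \eqref{eq:exchange},
\[
X(\alpha)\in x+y+\Lambda_{2r},\qquad X(\beta)\in x-y+\Lambda_{2r},\qquad z^{|\gamma|+|\gamma'|}=z^{-2}z^{|\alpha|+|\beta|}.
\]
The map $(\gamma,\gamma',v)\mapsto(\alpha,\beta,v)$ is injective by Lemma \ref{lem:exchange}, and $v$ takes at most $(2r+1)^d$ values. Therefore
\begin{equation}\label{eq:S2}
S(y)\leq z^{-2}(2r+1)^d\,g(y)\,g(-y).
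\end{equation}
Taking the geometric mean of \eqref{eq:S1} and \eqref{eq:S2}, and using $z^{-1}\leq2d$, we get
\begin{equation}\label{eq:S3}
S(y)\leq2d\,(2r+1)^{d-1/2}\,W_i\,\frac{g(y)+g(-y)}2.
\end{equation}

Next, we sum over distant boxes. Set
\[
Y:=\{y\in(2r+1)\Z^d:\norm y>m^{1/d}/4-r\},\qquad F:=\{u\in\Z^d:\norm{u-x}\geq m^{1/d}/8\}.
\]
Every $v$ with $\norm v>m^{1/d}/4$ lies in $y+\Lambda_r$ for some $y\in Y$. Hence Lemma \ref{lem:contacts}(3) gives
\begin{equation}\label{eq:lower}
\sum_{y\in Y}S(y)\geq\tfrac12m^{(d-1)/d}\,W_i^2.
\end{equation}
If $y\in Y$ and $u\in x+y+\Lambda_{2r}$, then
\[
\norm{u-x}>m^{1/d}/4-3r\geq m^{1/d}/8,
\]
so $u\in F$. An interval of $4r+1$ consecutive integers contains at most two multiples of $2r+1$. Thus each $u$ belongs to at most $2^d$ of the boxes $x+y+\Lambda_{2r}$, and
\begin{equation}\label{eq:cover}
\sum_{y\in Y}g(y)\leq2^dG_z(F).
\end{equation}
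Since $Y=-Y$, combining \eqref{eq:S3}, \eqref{eq:lower} and \eqref{eq:cover} yields
\[
\tfrac12m^{(d-1)/d}\,W_i^2\leq2^{d+1}d\,(2r+1)^{d-1/2}\,W_i\,G_z(F).
\]
It follows, trivially so if $W_i=0$, that
\[
W_i\leq2^{d+2}d\,(2r+1)^{d-1/2}\,m^{-(d-1)/d}\,G_z(F).
\]

Finally, every $\gamma\in\SAW$ with $|\gamma|\geq m$ and $\norm{X(\gamma)-x}\leq r$ belongs to one of $A_1,\dots,A_d$. Summing over $i$ and dividing by $\chi(z)$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:loss}
The obstacle to reaching the exponent $1/d$ is the factor $(2r+1)^d$ in \eqref{eq:S2}, which allows every translation in the box to produce a pre-image. With $C(2r+1)^{d-1}$ in its place, the theorem would hold with $d-1$ instead of $d-1/2$, and the next section would give $\nu\geq1/d$. We do not know how to prove such a bound.
\end{remark}

\section{Lower bounds on the displacement}\label{sec:msd}

It remains to return to the uniform measures. In Section \ref{sec:deduce} we do so along the sequence provided by Lemma \ref{lem:goodz}. In Section \ref{sec:fixed} we apply the exchange directly to pairs of walks with a prescribed total length.

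\subsection{Deducing Theorem \ref{thm:main} and Corollary \ref{cor:whp}}\label{sec:deduce}

We begin with the version of Theorem \ref{thm:main} for walks of random length, which holds for every $z$ in our range.

\begin{proposition}\label{prop:msdz}
There exists $a>0$ such that, for all $z\in[1/(2d),1/\mu_c)$ and $m\geq8^d$ with $\PP_z(|\gamma|\geq m)\geq1/12$,
\[
\EE_z\left[\norm X^2\right]\geq a\,m^{2\nu_d}.
\]
\end{proposition}

\begin{proof}
Let $\xi:=\EE_z[\norm X^2]^{1/2}$ and $r:=\lceil5\xi\rceil$. A self-avoiding walk of positive length does not end at the origin, so $\xi^2\geq1/12$, and consequently $2r+1\leq10\xi+3\leq21\xi$. If $r>m^{1/d}/24$, then $\xi\geq m^{1/d}/252$, which suffices because $\nu_d<1/d$.

Assume now that $r\leq m^{1/d}/24$. By Markov's inequality,
\[
\PP_z\big(\norm X\leq r,\ |\gamma|\geq m\big)\geq\frac1{12}-\frac1{25}\geq\frac1{24},\qquad\PP_z\left(\norm X\geq\frac{m^{1/d}}8\right)\leq\frac{64\,\xi^2}{m^{2/d}}.
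\]
Theorem \ref{thm:deloc} with $x=0$ then gives
\[
\frac1{24}\leq64\,C_0\,(21\xi)^{d-1/2}\,\xi^2\,m^{-(d+1)/d}.
\]
Thus $\xi^{d+3/2}\geq c\,m^{(d+1)/d}$ for some $c>0$. Since $\frac{d+1}{d(d+3/2)}=\nu_d$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_k$ be as in Lemma \ref{lem:goodz}, write $L_k:=L(z_k)$, and set $c:=a\,2^{-2\nu_d-1}$. For all large $k$, Proposition \ref{prop:msdz} applies with $m=L_k/2$ and gives
\begin{equation}\label{eq:big}
\EE_{z_k}\left[\norm X^2\right]\geq2cL_k^{2\nu_d}.
\end{equation}
Suppose that there exists $n_0$ such that $\En[\norm{\gamma_n}^2]<cn^{2\nu_d}$ for all $n\geq n_0$. We condition on the length and apply Jensen's inequality, noting that $2\nu_d<1$, to get
\[
\EE_{z_k}\left[\norm X^2\right]\leq n_0^2+c\,\EE_{z_k}\left[|\gamma|^{2\nu_d}\right]\leq n_0^2+cL_k^{2\nu_d}.
\]
As $L_k\to\infty$, this contradicts \eqref{eq:big}.
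\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:whp}]
Define $\delta$ by
\[
2\delta:=\frac{d-1}d-\kappa\left(d-\frac12\right),
\]
which is positive by the assumption on $\kappa$. With $z_k$ and $L_k$ as above, set $m:=L_k/2$ and $r:=\lfloor(24L_k)^\kappa\rfloor$. Since $\kappa<1/d$, Theorem \ref{thm:deloc} applies for all large $k$. It provides a constant $C=C(\kappa,d)$ such that
\[
\PP_{z_k}\big(\norm X\leq r,\ |\gamma|\geq L_k/2\big)\leq CL_k^{-2\delta}.
\]
On the other hand, Lemma \ref{lem:goodz} and Markov's inequality give
\[
\PP_{z_k}\big(L_k/2\leq|\gamma|\leq24L_k\big)\geq\frac1{12}-\frac1{24}=\frac1{24}.
\]
Hence there is an integer $n\in[L_k/2,24L_k]$ with $\Pn(\norm{\gamma_n}\leq r)\leq24CL_k^{-2\delta}$. For large $k$ this is at most $(24L_k)^{-\delta}\leq n^{-\delta}$. As $\norm{\gamma_n}$ is an integer, $\norm{\gamma_n}\leq n^\kappa$ implies $\norm{\gamma_n}\leq r$. Letting $k\to\infty$ produces infinitely many such $n$.
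\end{proof}

\subsection{Pairs of walks with fixed total length}\label{sec:fixed}

When the total length is fixed the two outputs are no longer independent, so we cannot take a square root box by box. We count all the outputs at once instead, which accounts for the smaller exponent in Theorem \ref{thm:everyN}.

\begin{proof}[Proof of Theorem \ref{thm:everyN}]
Let $\sigma^2:=\max_{n\leq N}\En[\norm{\gamma_n}^2]$, and note that $\sigma\geq1$. By decreasing $c$, we may assume that $m:=(N-2)/2\geq8^d$. Set $r:=\lceil2\sigma\rceil$, so that $2r+1\leq7\sigma$. If $r>m^{1/d}/8$, the result follows from $\frac{d+3}{d(d+4)}<\frac1d$. We therefore assume that $r\leq m^{1/d}/8$.

Let $Z_M:=\sum_{n=0}^Mc_nc_{M-n}$ be the number of ordered pairs of walks in $\SAW$ with total length $M$. Using $c_n\leq(2d)^2c_{n-2}$, we have
\begin{equation}\label{eq:Z}
Z_N\leq2\sum_{N/2\leq n\leq N}c_nc_{N-n}\leq8d^2Z_{N-2}.
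\end{equation}

We first count inputs. By Markov's inequality, for each $n\leq N$ at least $\frac34c_n$ walks of $\SAW_n$ end in $\Lambda_r$. So at least $\frac9{16}Z_{N-2}$ pairs $(\gamma,\gamma')$ of total length $N-2$ have both endpoints in $\Lambda_r$. By symmetry between the two walks, at least half of these pairs satisfy $|\gamma|\geq m$. There is then a direction $i$ such that $\gamma$ is $(i,m)$-wide for at least $\frac9{32d}Z_{N-2}$ of them. Let $\mathcal T$ be the set of triples $(\gamma,\gamma',v)$ consisting of such a pair and a point $v\in T_i(\gamma,\gamma')$ with $\norm v>m^{1/d}/4$. By Lemma \ref{lem:contacts}(3),
\begin{equation}\label{eq:inputs}
|\mathcal T|\geq\frac9{64d}\,m^{(d-1)/d}\,Z_{N-2}.
\end{equation}

We now count outputs. Let $(\alpha,\beta)$ be the image under $\Exch_i$ of a triple in $\mathcal T$. By \eqref{eq:exchange}, it has total length $N$, and both $\norm{X(\alpha)}$ and $\norm{X(\beta)}$ exceed $m^{1/d}/4-r\geq m^{1/d}/8$. Applying Markov's inequality to each of the two walks, for each choice of their lengths, shows that there are at most $(64\sigma^2m^{-2/d})^2Z_N$ such pairs. Moreover $v\in X(\alpha)+\Lambda_r$, so by Lemma \ref{lem:exchange} each of them has at most $(2r+1)^d\leq(7\sigma)^d$ pre-images in $\mathcal T$. Hence
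\begin{equation}\label{eq:outputs}
|\mathcal T|\leq64^2\,7^d\,\sigma^{d+4}\,m^{-4/d}\,Z_N.
\end{equation}

Combining \eqref{eq:Z}, \eqref{eq:inputs} and \eqref{eq:outputs}, we obtain $\sigma^{d+4}\geq c'm^{(d+3)/d}$ for some $c'>0$. Since $m\geq N/4$, this proves the theorem.
\end{proof}

\begin{remark}
No reflection or rotation of the lattice is used above, in contrast with the proof of Theorem \ref{thm:madras}. With different constants, and with $2d$ replaced by the degree in the range of $z$, the proofs apply to every Cayley graph of $\Z^d$ whose finite symmetric generating set contains $e_1,\dots,e_d$.
\end{remark}

\medskip
\noindent\textbf{AI declaration.} The arguments and the text of this article were produced by a large language model.

\begin{thebibliography}{10}

\bibitem{APPT}
E.~Arik\"ok, C.~Panagiotis, N.~Pischke, and T.~Powell.
\newblock Quantitative sub-ballisticity of self-avoiding walk on $\mathbb{Z}^d$.
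\newblock Preprint, arXiv:2610.40520, 2026.

\bibitem{BDGS}
R.~Bauerschmidt, H.~Duminil-Copin, J.~Goodman, and G.~Slade.
\newblock Lectures on self-avoiding walks.
\newblock In {\em Probability and Statistical Physics in Two and More Dimensions}, volume~15 of {\em Clay Mathematics Proceedings}, 2012. arXiv:1206.2092.

\bibitem{CPS}
S.~Caracciolo, A.~Pelissetto, and A.~D. Sokal.
\newblock Join-and-cut algorithm for self-avoiding walks with variable length and free endpoints.
\newblock {\em Journal of Statistical Physics}, 67:65--111, 1992.

\bibitem{DGHM}
H.~Duminil-Copin, A.~Glazman, A.~Hammond, and I.~Manolescu.
\newblock On the probability that self-avoiding walk ends at a given point.
\newblock {\em The Annals of Probability}, 44(2):955--983, 2016.

\bibitem{DCH}
H.~Duminil-Copin and A.~Hammond.
\newblock Self-avoiding walk is sub-ballistic.
\newblock {\em Communications in Mathematical Physics}, 324:401--423, 2013.

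\bibitem{Flory53}
P.~J. Flory.
\newblock {\em Principles of Polymer Chemistry}.
\newblock Cornell University Press, 1953.

\bibitem{Hammond18}
A.~Hammond.
\newblock An upper bound on the number of self-avoiding polygons via joining.
\newblock {\em The Annals of Probability}, 46(1):175--206, 2018.

\bibitem{HS}
T.~Hara and G.~Slade.
\newblock Self-avoiding walk in five or more dimensions I. The critical behaviour.
\newblock {\em Communications in Mathematical Physics}, 147(1):101--136, 1992.

\bibitem{KMT}
N.~C. Karayiannis, V.~G. Mavrantzas, and D.~N. Theodorou.
\newblock A novel Monte Carlo scheme for the rapid equilibration of atomistic model polymer systems of precisely defined molecular architecture.
\newblock {\em Physical Review Letters}, 88:105503, 2002.

\bibitem{KM}
S.~Karlin and J.~McGregor.
\newblock Coincidence probabilities.
\newblock {\em Pacific Journal of Mathematics}, 9:1141--1164, 1959.

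\bibitem{LW}
L.~H. Loomis and H.~Whitney.
\newblock An inequality related to the isoperimetric inequality.
\newblock {\em Bulletin of the American Mathematical Society}, 55:961--962, 1949.

\bibitem{Madras95}
N.~Madras.
\newblock A rigorous bound on the critical exponent for the number of lattice trees, animals, and polygons.
\newblock {\em Journal of Statistical Physics}, 78:681--699, 1995.

\bibitem{Madras14}
N.~Madras.
\newblock A lower bound for the end-to-end distance of the self-avoiding walk.
\newblock {\em Canadian Mathematical Bulletin}, 57(1):113--118, 2014.

\bibitem{MS}
N.~Madras and G.~Slade.
\newblock {\em The Self-Avoiding Walk}.
\newblock Birkh\"auser, Boston, 1993.

\bibitem{Slade}
G.~Slade.
\newblock Self-avoiding walk, spin systems, and renormalization.
\newblock {\em Proceedings of the Royal Society A}, 475:20180549, 2019. arXiv:1808.04476.

\end{thebibliography}

\end{document}
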